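# Suslin's moving lemma with a fixed modulus, and beyond the affine case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kai and Miyazaki showed that equidimensional cycles compute the higher Chow groups with modulus of an affine scheme after a limit over all multiples of the modulus. They left open whether the limit is needed. We prove that it is not. We also remove the affineness hypothesis from their theorem for zero-cycles, and from Suslin's original theorem for cycles of every dimension. All results hold integrally over any field.

## 1. Results

Let $k$ be a field, $\overline X$ a separated $k$-scheme of finite type, $Y$ an effective Cartier divisor on it (possibly empty), and $r\ge0$. As in [KM], put $\square^n=\mathbb A^n$, with faces given by equations $y_i=0$ or $y_i=1$. Let $F_n=\sum_i\{y_i=\infty\}\subset(\mathbb P^1)^n$.Let $Z_n(Y)$ be the group of $(r+n)$-cycles on $(\overline X\setminus Y)\times\square^n$ whose components meet all faces properly and have *modulus* $Y$. This means that $Y\le F_n$ on the normalization of the closure in $\overline X\times(\mathbb P^1)^n$. The definition also makes sense for $\mu Y$ with $\mu\in\mathbb Q_{>0}$.

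Let $Z_n^{\rm eq}(Y)$ be the subgroup of *equidimensional* cycles, those whose fibres over $\square^n$ have dimension $\le r$. The differential is $\partial=\sum_i(-1)^i(\partial_{i,1}-\partial_{i,0})$. Dividing by degenerate cycles gives complexes $z_r^{\rm equi}(\overline X|Y,\bullet)\subset z_r(\overline X|Y,\bullet)$ and maps
$$\iota_n(Y)\colon H_n\big(z_r^{\rm equi}(\overline X|Y,\bullet)\big)\longrightarrow \mathrm{CH}_r(\overline X|Y,n).$$

### Previously known results

* **With modulus.** For affine $\overline X$, Kai and Miyazaki [KM] proved that $\{\iota_n(mY)\}_m$ is a pro-isomorphism. Their proof kills the cokernel and kernel by passing to $Y$ from $2nY$ and $(2n+2)Y$ respectively. They state that they do not know whether $\iota_n(Y)$ itself is an isomorphism. I know of no later improvement.
* **Without modulus** (in simplicial form). Suslin [Su] proved the comparison for affine schemes over any field, and for quasi-projective schemes assuming resolution of singularities. Kelly [Ke] proved the quasi-projective case over perfect fields after inverting the exponential characteristic. Resolution over perfect fields of positive characteristic has recently been announced; see [PS, Remark 2]. Granting it, Suslin's argument covers all perfect fields.

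### New results

**Theorem 1.** *Suppose there is a morphism $\pi\colon\overline X\to\mathbb A^\nu$ with the following property:*

**(H)** *For every closed $C\subset\overline X$ disjoint from $Y$, the fibres of $\pi|_C$ have dimension $\le r$.*

*Then $\iota_n(Y)$ is an isomorphism for all $n$. In particular this holds for every affine $\overline X$, every $Y$ and every $r\ge0$.*

This answers the question in [KM]. Condition (H) also holds if $\overline X$ is quasi-affine, or if $\overline X$ is proper over an affine variety and $\overline X\setminus Y$ is affine.

For an arbitrary pair, applying Theorem 1 to affine open sets shows that the two complexes of Zariski sheaves are quasi-isomorphic. So the hypercohomology comparison of [KM] also holds without a limit.

**Theorem 2.** *Let $\overline X$ be quasi-projective.*

*(a) If $Y=\emptyset$, then $\iota_n$ is an isomorphism for all $r,n\ge0$.*

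*(b) Let $r=0$ and let $Y$ be arbitrary. For every rational $0<\mu<1$, the maps*
$$\ker\iota_n(Y)\to\ker\iota_n(\mu Y),\qquad \operatorname{coker}\iota_n(Y)\to\operatorname{coker}\iota_n(\mu Y)$$
*are zero. Thus passing from $(m+1)Y$ to $mY$ kills both groups for all $m\geq 1$, and $\{\iota_n(mY)\}_m$ is a pro-isomorphism.*

Part (b) includes all projective pairs, where the source of $\iota_n$ is Suslin homology with modulus. Part (a) uses neither resolution nor alterations, and it includes imperfect fields.

Outside (H), I do not settle the case $r>0$, $Y\neq\emptyset$, nor whether (b) holds with $\mu=1$.

**Sources of ideas.** The perturbation term $y(1-y)f$ in §3 is Suslin's. The new point there is to use a correspondence of degree two, which loses no modulus. Blowing up faces to improve closures (§4) goes back to Bloch [Bl] and Levine [L1]. Section 5 adapts Chow's method of projections and residual cycles, whose version for families is due to Friedlander and Lawson [FL]; see also [FV].

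## 2. Preliminaries

In dimension estimates we identify a cycle with its support and take fibres over $\bar k$-points.

We intersect with sections of line bundles as in [Fu, §§2.3–2.4]. The product is a cycle class on the intersection of the supports. These operations commute with each other and satisfy the projection formula. A $j$-dimensional class on a set of dimension $\le j$ is an actual cycle.

### 2.1. The modulus condition through valuations

Let $M$ be proper and let $W\subset\overline X\times M$. A *valued point* of $W$ is an $\mathcal O$-point of $\overline X\times M$ whose generic point lies in $W$, where $\mathcal O\supset k$ is a valuation ring of any rank. Its *centre* is the image of the closed point.

We write valuations multiplicatively. For an effective $\mathbb Q$-Cartier divisor $D$, let $|D|\le1$ be the absolute value of a local equation at the centre. Thus $|F_n|=\prod_i\max(1,|y_i|)^{-1}$.

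Cycles with modulus are closed in $\overline X\times\square^n$. A closed subset of $\overline X\times\square^n$ avoids $Y$ and has modulus $\mu Y$ if and only if
$$|F_n|\le|Y|^\mu\quad\text{at all its valued points.}\tag{1}$$
Indeed, a valued point lifts to the normalization of the closure after extending the valued field. For the converse, use trivial valuations and the divisorial valuations of that normalization.

### 2.2. Reductions

Put $Q_n(Y)=Z_n(Y)/Z_n^{\rm eq}(Y)$, so that $Q_0=0$. Let $\mathcal H_n(Y)$ be the homology of $Q_\bullet(Y)$ modulo degenerate elements.

The complex of a cubical abelian group is naturally the direct sum of its degenerate part and $\bigcap_i\ker\partial_{i,0}$. Hence there is a long exact sequence giving natural maps
$$\mathcal H_{n+1}(Y)\twoheadrightarrow\ker\iota_n(Y),\qquad \operatorname{coker}\iota_n(Y)\hookrightarrow\mathcal H_n(Y).$$
For Theorem 1 we must show that $\mathcal H_n(Y)=0$. For both parts of Theorem 2 it suffices to show that $\mathcal H_n(Y)\to\mathcal H_n(\mu Y)$ is zero.

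We may assume that **$k$ is infinite**. If $k$ is finite, the hypotheses persist over its infinite pro-$\ell$ extension. A class that dies there dies over a finite subextension, so push-forward shows it is killed by a power of $\ell$. Now use two different primes $\ell$.

The next lemma is standard; compare [L2, §1].

**Lemma 3.** *Every class in $\mathcal H_n(Y)$ is represented by a cycle $V\in Z_n(Y)$ all of whose faces $\partial_{i,\epsilon}V$ are equidimensional.*

*Proof.* The map $\square^{n+1}\to\square^n$ multiplying two adjacent coordinates is flat. Pull-back along it preserves proper intersection with faces and equidimensionality. It also preserves (1), because
$$\max(1,|yy'|)\le\max(1,|y|)\max(1,|y'|).$$
These pull-backs and the $\partial_{i,1}$ make the groups $\bigcap_i\ker\partial_{i,0}\subset Q_{n+1}$, $n\ge0$, into a simplicial abelian group. The simplicial identities express that multiplication is associative with unit $1$. By the simplicial normalization theorem, every homology class has a representative whose faces all vanish in $Q$. ∎

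### 2.3. General position

**Lemma 4.** *Let $U\to S$ and $\xi\colon U\to M$ be morphisms of separated $k$-schemes of finite type, where the fibres of $U\to S$ have dimension $\le\alpha$. Fix $l>\dim S$.*

*Let $\Gamma$ be a finite-dimensional space of sections of a vector bundle $\mathcal E$ on $M$. Assume that $\Gamma_{\bar k}$ takes arbitrary values at any $l$ distinct $\bar k$-points. Let $B\subset\xi^*\mathcal E$ be closed and of codimension $\ge\gamma$ in every fibre. For $\phi\in\Gamma$ put*
$$U(\phi)=\{u\in U:\phi(\xi(u))\in B_u\}.$$

*Then for general $\phi$ and every $s\in S(\bar k)$, each component of $U(\phi)_s$ on which $\xi$ is nonconstant has dimension $\le\alpha-\gamma$.*

*Proof.* Consider the $l$-tuples of points in a common fibre of $U\to S$ that have distinct images in $M$. They form a scheme of dimension $\le\dim S+l\alpha$. For each tuple, the condition that it lie in $U(\phi)$ has codimension $\ge l\gamma$ in $\Gamma$. So for general $\phi$, the tuples lying in $U(\phi)$ form a set of dimension $\le\dim S+l(\alpha-\gamma)$.

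A component of dimension $h$ on which $\xi$ is nonconstant supplies an $lh$-dimensional set of such tuples. Since $l>\dim S$, this forces $h\le\alpha-\gamma$. ∎

## 3. Proof of Theorem 1

Call $V\in Z_n(Y)$ *$i$-good* if
$$\dim V\cap(\overline X\times\{y'\}\times\Phi)\le r+\dim\Phi$$
for all $y'\in\square^i(\bar k)$ and all faces $\Phi$ of $\square^{n-i}$, including the whole cube. Every cycle is $0$-good, and $n$-good means equidimensional.

Let $V$ be $(i-1)$-good with equidimensional faces. By Lemma 3 and induction, it suffices to show that $V$ is homologous in $Q_\bullet(Y)$ to an $i$-good cycle with equidimensional faces.

Let $f\in\mathcal O(\overline X)$ be a general polynomial of large degree in the coordinates of $\pi$. On $\overline X\times\square^n\times\mathbb A^1_t\times\mathbb A^1_z$ put
$$P=z(z-y_i)+t\,y_i(1-y_i)f(x).$$
Let $p$ forget $z$, and let
$$q(x,y,t,z)=(x,y_1,\dots,y_{i-1},z,y_{i+1},\dots,y_n).$$
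Regard $t$ as $y_{n+1}$. Since $P$ is monic in $z$, the map $p$ is finite on $\{P=0\}$. Define
$$\widetilde V=p\big(q^{-1}V\cap\{P=0\}\big),\qquad H(V)=p_*(P\cdot q^*V).$$

**Modulus.** At a valued point we have $|f(x)|\le1$. A root $z$ of $P$ therefore satisfies
$$|z|\le\max\big(|y_i|,\ |t\,y_i(1-y_i)|^{1/2}\big)\le\max(1,|y_i|)\max(1,|t|).$$
So (1) for $V$ implies (1) for $\widetilde V$, with the same divisor $Y$.

**Dimensions.** Fix values of $y_1,\dots,y_i,t$ and a face $\Phi$ in the coordinates $y_{i+1},\dots,y_n$. We claim that the corresponding slice of $\widetilde V$ has dimension $\le r+\dim\Phi$ whenever $t\ne0$.

If $y_i\in\{0,1\}$, then $z\in\{0,1\}$, and the claim follows from $(i-1)$-goodness.

Otherwise the coefficient of $f$ in $P$ is nonzero. Before imposing $P=0$, the slice of $q^{-1}V$ has dimension $\le r+1+\dim\Phi$. Apply Lemma 4 with $\xi=\pi$, $\gamma=1$, and $S$ the space of the fixed values. It gives the claim for the components on which $\pi$ is nonconstant.

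On a component where $\pi$ is constant, $z$ is constant too, being a root of a fixed quadratic. The fibres of such a component over $\Phi$ are closed in $\overline X_{\bar k}$ and avoid $Y$. By (H) they have dimension $\le r$. This proves the claim.

At $t=0$, the set $\widetilde V$ is the union of $V$ and the cylinder over $V\cap\{y_i=0\}$. Together with the claim, this shows that $\widetilde V$ meets all faces properly. Hence $H(V)\in Z_{n+1}(Y)$, and $V'=\partial_{n+1,1}H(V)$ is $i$-good.

**Faces.** For $j\le n$ with $j\ne i$ we have $\partial_{j,\epsilon}H(V)=H(\partial_{j,\epsilon}V)$, where the same coordinate is moved on the right. This cycle is equidimensional, as we now check.

* Where $ty_i(1-y_i)=0$, each of its fibres lies in a union of two fibres of $\partial_{j,\epsilon}V$.
* Elsewhere, apply Lemma 4 to the support of $\partial_{j,\epsilon}V$, fixing all cube coordinates and leaving $z$ free. Here $\alpha=r+1$ and $\gamma=1$. Components with $\pi$ constant are handled by (H) as above.

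In all we have imposed finitely many dense open conditions on $f$.

Setting $y_i=0$, $y_i=1$ or $t=0$ turns $P$ into $z^2$, $z(z-1)$ or $z(z-y_i)$ respectively. Therefore
$$\partial_{i,0}H(V)=2\,\partial_{i,0}V\times\square,\qquad \partial_{i,1}H(V)=(\partial_{i,0}V+\partial_{i,1}V)\times\square,$$
$$\partial_{n+1,0}H(V)=V+\mathrm{pr}_i^*\partial_{i,0}V,$$
where $\mathrm{pr}_i$ forgets $y_i$. It follows that $\partial H(V)=\pm(V'-V)$ in $Q_n(Y)$.

Finally, each face $\partial_{j,\epsilon}V'=\partial_{n,1}\partial_{j,\epsilon}H(V)$ is equidimensional. This proves Theorem 1. ∎

## 4. A compactification of the cube

Without enough global functions, we must use sections of an ample line bundle. This requires control of cycles at infinity. From now on fix a rational number $0<\mu<1$.

Given a compactification $T$ of $\square^n$, put $E=T\setminus\square^n$. For a face $\sigma$, let $T_\sigma$ be its closure and put $E_\sigma=T_\sigma\cap E$.

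**Lemma 5.** *Let $V\in Z_n(Y)$. There is a smooth projective compactification $T\to(\mathbb P^1)^n$ of $\square^n$ such that the closure $\overline V\subset\overline X\times T$ satisfies*
$$\dim\overline V\cap(\overline X\times E_\sigma)\le r+\dim\sigma-1\tag{2}$$
*for every face $\sigma$. Moreover, $T$ carries an ample $\mathbb Q$-divisor $G$ with $\mu F\le G\le F$, where $F$ is the pull-back of $F_n$.*

*Proof.* Start from $(\mathbb P^1)^n$. An *elementary blow-up* has centre $D\cap E_0$, where $D$ is the closure of a facet of $\square^n$ and $E_0$ is one of the smooth divisors making up $E$. After such blow-ups, the facet closures and $E$ still form a simple normal crossings divisor. In particular, each nonempty intersection of facet closures is the closure of a face.

*Elementary blow-ups preserve (2).* Suppose (2) holds for $\tau$ and its facets. If $T_\tau$ lies in $D$ or misses $D$, its strict transform maps isomorphically to it, and (2) persists.

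Otherwise $T_\tau\cap D=T_{\tau'}$ for a facet $\tau'$ of $\tau$. The blow-up has fibres of dimension $\le1$. So the part of the new intersection lying over the centre has dimension at most
$$(r+\dim\tau'-1)+1=r+\dim\tau-1,$$
and (2) persists again. We may therefore treat the faces one at a time, in order of increasing dimension.

*Achieving (2) for $\sigma$.* Let $t_1,\dots,t_c$ be local equations of the facet closures containing $T_\sigma$, and let $s$ be a local equation of $E$. Let $\mathcal J$ be the ideal of the closure $C$ of $V\cap(\overline X\times\sigma)$. Then $s\mathcal J$ vanishes on $\overline V\cap(\overline X\times T_\sigma)$. So there is an $h$ such that, locally everywhere,
$$(s\mathcal J)^h\mathcal O_{\overline V}\subset(t_1,\dots,t_c)\mathcal O_{\overline V}.$$

Blowing up $\{t_i=0\}\cap E_0$ leaves $T_\sigma$ unchanged. Near its strict transform, the effect is to replace $t_i$ by $t_i/s_0$, where $s_0$ is the equation of $E_0$. There $s_0$ now defines the exceptional divisor.

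Repeat this $h$ times for every $i$ and every boundary divisor along $T_\sigma$. Near the new $T_\sigma$ we get $t_i=s^ht_i'$, where the $t_i'$ define the new $T_\sigma$.

On the new reduced closure $\overline V'$, the function $s$ is a nonzerodivisor. Hence $\mathcal J^h\mathcal O_{\overline V'}\subset(t_1',\dots,t_c')$ there, and so $\overline V'\cap(\overline X\times T_\sigma)\subset C$. The set $C$ has dimension $\le r+\dim\sigma$ and has no component over $E$. This gives (2).

*The divisor.* Begin with the ample divisor $F_n$. At each blow-up, pull back and subtract a sufficiently small positive multiple of the exceptional divisor. This preserves ampleness. Since the centres lie in $E$, it also keeps the coefficients of $G-\mu F$ positive along every component of $E$. ∎

## 5. Moving over one face

Assume that $\overline X$ is quasi-projective, and fix $T$ and $G$ as in Lemma 5. Let $\sigma$ be a face of dimension $d$.

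Let $W\subset\overline X\times\sigma\times\square^m$ be closed, with points written $(x,z,y)$. Let $\overline W$ be its closure in $\overline X\times T_\sigma\times\square^m$. Write $W_y$ and $\overline W_y$ for the fibres of $W$ and $\overline W$ over $y$.

Call $W$ *controlled* if there is a closed set $\Lambda\subset Y\times E_\sigma$ satisfying the following two conditions.

**(C1)** For every $y$ and every face $\tau\subset\sigma$,
$$\dim W_y\cap(\overline X\times\tau)\le r+\dim\tau,$$
$$\dim\overline W_y\cap(\overline X\times E_\tau)\le r+\dim\tau-1,$$
$$\dim\Lambda\cap(Y\times E_\tau)\le\dim\tau-1.$$

**(C2)** At every valued point of $W$ with $|F_m|>|Y|^\mu$, we have $|G|\le|Y|^\mu$, and the centre of $(x,z)$ lies in $\Lambda$.

If $Y=\emptyset$, then $\Lambda$ is empty and (C2) is vacuous.

*Condition (C2) extends to valued points of $\overline W$.* Given such a point, choose a valuation of the function field of a component of $W$ that is centred at its generic point. Compose it with an extension of the given valuation. The result is a valued point of $W$ with the same centre. Strict inequalities between local equations persist under this composition. So a violation of (C2) on $\overline W$ would give one on $W$.

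Being controlled is preserved by closed subsets, finite unions, and restriction to faces of $\sigma$ or of $\square^m$.

Let $A_m(\sigma)$ be the group of $(r+d+m)$-cycles with controlled support. Let $A_m^e(\sigma)$ be the subgroup of cycles whose fibres over $\sigma\times\square^m$ have dimension $\le e$. These form complexes in $m$. We do not divide them by degenerate cycles.

**Proposition 6.** *The complex $A_\bullet(\sigma)/A^r_\bullet(\sigma)$ is acyclic.*

*Proof.* By (C1) we have $A=A^{r+d}$. So we may assume $d\ge1$, and it suffices to prove that $A^e/A^{e-1}$ is acyclic for $e>r$. Take $W\in A_m^e(\sigma)$ with $\partial W\in A_{m-1}^{e-1}(\sigma)$, and choose $\Lambda$ for its support.

**Step 1: the correspondence.** Choose an integer $\kappa\ge1$ such that $\kappa G$ is integral and very ample. Put $R=H^0(T_\sigma,\mathcal O(\kappa G))$. Let $b\in R$ be the canonical section, whose zero set is $E_\sigma$.

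Embed $\overline X$ in a projective space. Let $\Gamma_0$ be the space of sections given by forms of degree $l$, where $l>m+d+1$. Choose general elements
$$a\in(\Gamma_0\otimes R)^d,\qquad c\in\Gamma_0^d.$$
For $x\in\overline X$, $z,w\in T_\sigma$ and $t\in\mathbb A^1$, put
$$s=\big(a(x,z)+t\,b(z)c(x)\big)\,b(w)-a(x,w)\,b(z).\tag{3}$$
This is a $d$-tuple $(s_1,\dots,s_d)$ of sections of a line bundle. For $z,w\in\sigma$, the equation $s=0$ reads
$$(a/b)(x,z)+t\,c(x)=(a/b)(x,w).$$
Let $J(x,w)$ be the Jacobian determinant of $(a/b)(x,\cdot)$ at $w\in\sigma$.

We apply Lemma 4 to each row of the following table, with $\phi=(a,c)$ and $\xi=x$. The base $S$ is the space of fixed parameters.

| | Fixed parameters | Points $(x,z)$ | Condition | $\alpha$ | $\gamma$ |
|---|---|---|---|---|---|
| 1 | $y$ | in $\overline W_y$ | $a(x,z)=0$ | $r+d$ | $d$ |
| 2 | $y$; $w\in E_\sigma$ | in $\overline W_y$ | $a(x,w)=0$ | $r+d$ | $d$ |
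| 3 | $y,t$; $w\in\sigma$ | in $W_y$, $(z,t)\ne(w,0)$ | $s=0$ | $r+d$ | $d$ |
| 4 | $y$; $w\in E_\sigma$ | in $\overline W_y$, $z\in E_\sigma\setminus\{w\}$ | $a(x,z)\wedge a(x,w)=0$ | $r+d-1$ | $d-1$ |
| 5 | $w\in E_\sigma$ | in $\Lambda$, $z\ne w$ | $a(x,z)\wedge a(x,w)=0$ | $d-1$ | $d-1$ |
| 6 | $y$; $w\in\sigma$ | in $W_y$, $z=w$ | $J(x,w)=0$ | $e$ | $1$ |

The values of $\gamma$ hold because $R$ separates points and tangent vectors, and because $2\times d$ matrices of rank $\le1$ have codimension $d-1$. In row 3, use $c$ when $t\ne0$ and use $a$ when $z\ne w$.

Thus, for all values of the parameters, the set of $x$ that occur has dimension

* at most $r$ in rows 1–4,
* at most $0$ in row 5,
* at most $e-1$ in row 6.

Since $\dim\Lambda\le d-1$, we may also assume that **$a$ has no zero on $\Lambda$**.

Let $\Sigma\subset\overline W\times\sigma\times\mathbb A^1$ be the zero set of $s$, in the coordinates $(x,z,y,w,t)$. Let $p$ be the proper projection forgetting $z$. Put
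$$\widetilde W=p(\Sigma)\subset\overline X\times\sigma\times\square^{m+1},$$
with coordinates $(x,w,y,t)$. Steps 2–4 show that $\widetilde W$ is controlled.

**Step 2: finite fibres.** On $\Sigma$, the condition $z\in E_\sigma$ implies $a(x,z)=0$. Rows 1 and 3 therefore give the following.

**(∗)** The fibre of $\widetilde W$ over $(w,y,t)$ lies in the union of a set of dimension $\le r$ and, only when $t=0$, the fibre of $W$ over $(w,y)$.

This proves the first inequality of (C1) for $\widetilde W$.

**Step 3: fibres at infinity.** Let $\overline\Sigma$ be the closure of $\Sigma$ when $w$ is allowed to range over $T_\sigma$. The closure of $\widetilde W$ is $p(\overline\Sigma)$. The equations $s=0$ and
$$\big(a(x,z)+t\,b(z)c(x)\big)\wedge a(x,w)=0$$
hold on $\Sigma$, and hence on $\overline\Sigma$.

Consider a point of $\overline\Sigma$ with $w\in E_\sigma$. If $z\in\sigma$, then $a(x,w)=0$. If $z\in E_\sigma$, then $a(x,z)\wedge a(x,w)=0$.

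By rows 2 and 4, the fibre of $p(\overline\Sigma)$ over $(w,y,t)$ lies in the union of a set of dimension $\le r$ and the fibre of $\overline W$ over $(w,y)$. Since $\dim E_\tau\le\dim\tau-1$, the second inequality of (C1) follows.

**Step 4: the modulus.** Define the closed set
$$\Lambda'=\{(x,w)\in Y\times E_\sigma:\ a(x,z)\wedge a(x,w)=0\text{ for some }z\text{ with }(x,z)\in\Lambda\}.$$
By row 5, each fibre of $\Lambda'$ over $E_\sigma$ exceeds that of $\Lambda$ by a finite set. So $\Lambda'$ satisfies the third inequality of (C1).

Take a valued point of $\widetilde W$ with $|F_{m+1}|>|Y|^\mu$, and lift it to $\Sigma$ after extending the valued field. Since $|F_{m+1}|=|F_m|/\max(1,|t|)$, we have
$$|F_m|>|Y|^\mu,\qquad |t|\,|Y|^\mu<1.$$
By (C2) for $\overline W$, the centre of $(x,z)$ lies in $\Lambda$, and
$$|b(z)|=|G(z)|^\kappa\le|G(z)|\le|Y|^\mu.$$
Here all line bundles are trivialized at the centre. In particular $|t\,b(z)|<1$.

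The vector $a(x,z)+t\,b(z)c(x)$ is therefore integral, and it has the same reduction as $a(x,z)$. That reduction is nonzero, because $a$ has no zero on $\Lambda$. The equation $s=0$ now gives $|b(w)|\le|b(z)|$. Hence
$$|G(w)|\le|G(z)|\le|Y|^\mu<1,$$
so the centre of $w$ lies in $E_\sigma$.

Since $b(w)\neq0$, also $b(z)\ne0$. Dividing (3) by $b(z)$ and reducing shows that $a(x,w)$ is a multiple of $a(x,z)$ at the centre. So the centre of $(x,w)$ lies in $\Lambda'$. This proves (C2) for $\widetilde W$.

**Step 5: the homotopy.** Define
$$H(W)=p_*\big(s_1\cdots s_d\cdot[\overline W\times\sigma\times\mathbb A^1]\big).$$
This is a class of dimension $r+d+m+1$ on $\widetilde W$. By Steps 2–4, it is a cycle in $A^e_{m+1}(\sigma)$.

By the second inequality of (C1), the restriction of $\overline W$ to a facet of $\square^m$ has no component over $E_\sigma$. So taking closures commutes with these face maps, and
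$$\partial H(W)=H(\partial W)+(-1)^{m+1}\big(H(W)|_{t=1}-H(W)|_{t=0}\big).\tag{4}$$
The bounds in rows 1 and 3 pass to the support of $\partial W$, so (∗) holds for it as well. Hence $H(\partial W)\in A^{e-1}$. By (∗), we also have $H(W)|_{t=1}\in A^r$.

It remains to examine $t=0$. Let $\Sigma_0$ be the part of $\Sigma$ with $t=0$. Let $\Delta\subset\Sigma_0$ be the subset where $z=w$ and $J(x,w)\ne0$.

Near $\Delta$, the $s_j$ are relative étale coordinates in $w$ that cut out the section $w=z$. Thus $\Delta$ is open in $\Sigma_0$, and on $\Delta$ the intersection cycle is the diagonal copy of $W$, with the same multiplicities.

It follows that $H(W)|_{t=0}-W$ is supported on $p(\Sigma_0\setminus\Delta)$. By rows 1, 3 and 6, this set has fibres of dimension $\le\max(r,e-1)=e-1$.

So (4) gives $\partial H(W)\equiv(-1)^mW$ modulo $A^{e-1}$, and $W$ is a boundary in $A^e/A^{e-1}$. ∎

## 6. Proof of Theorem 2

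Assume that $Y=\emptyset$ or $r=0$. By Lemma 3, represent a given class in $\mathcal H_n(Y)$ by a cycle $V$ with equidimensional faces. Choose $T$ and $G$ for $V$ by Lemma 5.

**The cycle $V$ is controlled**, for $\sigma=\square^n$ and $m=0$. Take $\Lambda=\overline V\cap(Y\times T)$, which lies in $Y\times E$.

The first two inequalities of (C1) are proper intersection with faces and (2). The third is trivial if $Y=\emptyset$, and follows from (2) if $r=0$. This is the only place where the assumption is used.

For (C2), the inequality $1=|F_0|>|Y|^\mu$ puts the centre in $\Lambda$. Moreover $|G|\le|F|^\mu\le|Y|^\mu$, because $G\ge\mu F$ and $V$ has modulus $Y$.

**Controlled cycles have modulus $\mu Y$.** Identify each $d$-dimensional face $\sigma$ with $\square^d$ by its free coordinates, in their given order. A cycle in $A_m(\sigma)$ meets all faces of $\square^{d+m}$ properly by (C1). By (C2) and $G\le F$,
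$$|F_{d+m}|=|F|\,|F_m|\le\min(|G|,|F_m|)\le|Y|^\mu.$$
Hence
$$A_m(\sigma)\subset Z_{d+m}(\mu Y),\qquad A_m^r(\sigma)\subset Z^{\rm eq}_{d+m}(\mu Y).$$

**Assembling the faces.** Put
$$K_j=\bigoplus_{\dim\sigma+m=j}A_m(\sigma)/A_m^r(\sigma),$$
where $\sigma$ runs over the faces of $\square^n$. Give $K$ the cubical differential of $\sigma\times\square^m$, placing the restriction to a facet $\tau\subset\sigma$ in the summand indexed by $\tau$. The inclusions above define a chain map
$$\theta\colon K_\bullet\to Q_\bullet(\mu Y).$$

The filtration of $K$ by $\dim\sigma$ is finite, and its graded pieces are acyclic by Proposition 6. So $K$ is acyclic.

The element $V\in A_0(\square^n)$ defines a cycle in $K_n$, since each of its faces is equidimensional. It is therefore a boundary in $K$. Applying $\theta$ shows that $V$ is a boundary in $Q_\bullet(\mu Y)$.

Thus $\mathcal H_n(Y)\to\mathcal H_n(\mu Y)$ is zero. By §2.2, this proves (b). When $Y=\emptyset$ this map is the identity, so $\mathcal H_n=0$, which proves (a). ∎
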